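\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\SRT}{\mathrm{SRT}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

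\begin{document}

\title[Landau--Ginzburg models from DR cycles]{Landau--Ginzburg models and their integrable hierarchies from double ramification cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the Saito--Givental cohomological field theory of any isolated hypersurface singularity, restricted to curves of compact type, as a sum over stable rooted trees decorated by products of double ramification cycles. We deduce that the Hamiltonian densities of the integrable hierarchy of any singularity are the coefficients of one universal dispersive deformation of its oscillatory integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that the cohomological field theories (CohFTs) of Landau--Ginzburg models can be read off, on curves of compact type, from the double ramification (DR) cycle. The DR cycle is a polynomial in its multiplicities, so a product of $D$ such cycles defines a polydifferential operator on functions of $D$ variables. We insert a potential $W(y_1,\dots,y_D)$ at any number of extra marked points and then forget these points. The resulting classes have two uses.
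\begin{description}
\item[classes] A sum over stable rooted trees decorated by them equals the Saito--Givental CohFT of $W$, in every genus and for every isolated singularity (Theorem~\ref{thm:tree}). The formula involves no semisimple deformation and no $R$-matrix.
\item[hierarchies] The Hamiltonian densities of the DR hierarchy of $W$ are the coefficients of an oscillatory integral of
\[
\cE(U)=e^{-U/z}\Big(1+\frac{\eps^2}{24z^2}\det(\partial_i\partial_jU)+O(\eps^4)\Big),
\]
where $U(x,y)$ is a deformation of $W(y)$ (Theorem~\ref{thm:hierarchy}). The series $\cE$ depends only on the number of variables, and an elementary recursion computes it (Theorem~\ref{thm:recursion}).
\end{description}

Two lines of work lead to these results. The first one concerns tautological relations indexed by rooted trees. Blot, Lewa\'nski, Rossi, and Shadrin~\cite{BLRS} conjectured relations of this kind between $\Omega$-classes and DR cycles. These were proved in~\cite{BLS-Omega}. The method of that proof gave the equivalence of the DR and Dubrovin--Zhang hierarchies~\cite{BLS,BSS}, and was later developed into a theory of integrable observables~\cite{BLS-obs}. One may ask which other classes are tied to DR cycles by rooted trees. We show that the classes of every Landau--Ginzburg model are. The $\Omega$-classes correspond to $W=e^{ry}/r-y$, and Witten's $r$-spin class corresponds to $W=y^r/r$. Our relations differ from those of~\cite{BLRS}: they are identities in all degrees, with no factor $\lambda_g$.

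The second one is the problem of extending Witten's conjecture to all singularities. For simple singularities the hierarchy is known to be of Drinfeld--Sokolov type~\cite{Giv,GM,FSZ,FJR}; see~\cite{Mil26} for recent progress on the elliptic orbifold lines. For a general singularity the hierarchy exists~\cite{Bur}, but it is defined through Givental's graph sum, whose terms have poles along the caustic. The poles cancel~\cite{Mil14}, and the formulas for Witten's class in~\cite{PPZ15,PPZ19} rest on this cancellation. A different route is Gu\'er\'e's formula for Hodge integrals in Fan--Jarvis--Ruan--Witten theory~\cite{Gue}, which was used to compute the $r$-spin DR hierarchies for $r\leq5$~\cite{BG}. The $D_4$ hierarchy was computed in~\cite{CR}. To our knowledge, no description of the Hamiltonians directly in terms of $W$ was available for a general singularity. Such a description needs only curves of compact type, since the Hamiltonians contain $\lambda_g$.

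Several ingredients come from earlier work. Buryak and Rossi~\cite{BR21} treated the exponential of Hain's divisor as a field theory on functions of one variable, and they found the Moyal product in the integrals of two DR cycles. In genus zero our tree sum is a homotopy transfer formula of the kind studied in~\cite{LS,KMS}, and our description of the Hamiltonians reduces to the algorithm of Li, Li, and Saito~\cite{LLS}. Powers of Hain's divisor are a known source of tautological relations~\cite{CGJZ}. The new step is Theorem~\ref{thm:local}. The exponential of Hain's divisor is governed by the heat operator, and we show that after the shift by $W$ its large time limit is the stationary phase expansion.

\subsection{Organization of the paper}
All results are stated in Section~\ref{sec:results}. Section~\ref{sec:morphisms} sets up a calculus of relations indexed by trees. In Section~\ref{sec:phase} we prove the statements about classes, and in Section~\ref{sec:hier} those about hierarchies.

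\subsection{Conventions and notation}
We write $R^*$ for the tautological subring of the Chow ring, with complex coefficients. It is finite-dimensional. Our identities of classes hold on the moduli space of curves of compact type. Since $\lambda_g$ vanishes on the complement, they give identities on the moduli space of stable curves after multiplication by $\lambda_g$. Without this factor we make no claim about curves with a non-separating node. The symbol $[\,\cdot\,]_+$ keeps the non-negative powers of a formal variable.

\section{Definitions and theorems}\label{sec:results}

\subsection{Basic notation for trees}
For $2g-1+n>0$ let $M_{g,n}$ be the moduli space of genus $g$ curves of compact type with $n+1$ marked points $0,1,\dots,n$. We use the following notation.
\begin{itemize}
\item $\pi_k\colon M_{g,n+k}\to M_{g,n}$ forgets the last $k$ points. It is proper.
\item $\SRT_{g,n}$ is the set of stable trees of genus $g$ with legs $0,\dots,n$. The root is the vertex that carries the leg $0$. The gluing map of $T$ is $\gl_T$.
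\item Each vertex $v$ has a genus $g(v)$ and one half-edge that points towards the leg $0$. We call it the output of $v$ and denote its $\psi$-class by $\psi_v$. The other $n(v)$ half-edges are the inputs.
\item On an edge, $\psi'$ is the $\psi$-class on the side of the root and $\psi''$ is the other one.
\end{itemize}
A \emph{family} on a vector space $V$ is a collection of $S_n$-equivariant linear maps
\[
c_{g,n}\colon V^{\otimes n}\to V\otimes R^*(M_{g,n}),\qquad 2g-1+n>0.
\]
A CohFT with tautological values gives a family: restrict it to compact type and raise the index at the point $0$.

\subsection{The shifted double ramification cycle}
Put $a_0=-a_1-\dots-a_n$. Hain's divisor on $M_{g,n}$ is
\[
\Theta(a_1,\dots,a_n)\coloneqq\frac12\sum_{i=0}^na_i^2\psi_i-\frac12\sum_\delta a(\delta)^2\,\delta .
\]
Here $\delta$ runs over the boundary divisors, and $a(\delta)$ is the sum of the $a_i$ on the component that does not contain the point $0$. By~\cite{Hain,GZ}, see also~\cite{CGJZ}, we have in $R^*(M_{g,n})$
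\begin{equation}\label{eq:Hain}
\DR_g(a_1,\dots,a_n)=\frac{\Theta(a_1,\dots,a_n)^g}{g!},\qquad \Theta(a_1,\dots,a_n)^{g+1}=0,
\end{equation}
where $a_0$ is omitted from the notation. The divisor $\Theta$ is additive under pull-back by gluing maps. If $a_n=0$, it is pulled back from $M_{g,n-1}$.

Let $p_1,\dots,p_n\in\CC^D$ and put $\Theta_j\coloneqq\Theta(p_{1j},\dots,p_{nj})$ for $j=1,\dots,D$. A polynomial in the $p_{ij}$ acts on $n$ functions $f_1,\dots,f_n$ of $y\in\CC^D$: we let $p_{ij}$ act on $f_i$ as $\partial_j=\partial/\partial y_j$ and multiply the results. In this way
\[
\sD_{g,n}\coloneqq\prod_{j=1}^D\DR_g(p_{1j},\dots,p_{nj})=\prod_{j=1}^D\frac{\Theta_j^g}{g!}
\]
is a family on the space of functions.

\begin{definition}
For a function $W$ of $y$ define
\[
\Phi^W_{g,n}(f_1,\dots,f_n)\coloneqq\sum_{k=0}^{Dg}\frac1{k!}(\pi_k)_*\,\sD_{g,n+k}(f_1,\dots,f_n,\underbrace{W,\dots,W}_k).
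\]
\end{definition}
This is a polynomial in the derivatives of $W$ and of the $f_i$. In genus $0$ it equals $f_1\cdots f_n$. Adding a constant to $W$ does not change it, because $(\pi_1)_*\pi_1^*=0$.

\subsection{Landau--Ginzburg models}\label{sec:LG}
Let $Z\subset\CC^D$ be a finite set and $\cO$ the ring of germs of holomorphic functions along $Z$. A \emph{model} is a function $W\in\cO$ with an isolated critical point at each point of $Z$, together with a subspace $B\subset\cO$ such that
\[
1\in B,\qquad \cO=B\oplus(\partial_1W,\dots,\partial_DW).
\]
Let $\pr$ be the projection onto $B$, and let $\eta$ be the residue pairing on $B$. Choose linear maps $h_j\colon\cO\to\cO$ that vanish on $B$ and satisfy $f=\pr f+\sum_jh_j(f)\,\partial_jW$. Put
\begin{equation}\label{eq:NP}
Nf\coloneqq\sum_{j=1}^D\partial_jh_j(f),\qquad P(z)\coloneqq\pr\circ(1-zN)^{-1}.
\end{equation}
The formal Brieskorn lattice $\cO[[z]]/\sum_j(\partial_jW-z\partial_j)\cO[[z]]$ is isomorphic to $B[[z]]$, and $P(z)f$ is the class of $f$ in it. So $P(z)$ does not depend on the $h_j$.

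For a symmetric matrix $C$ let $\langle f\rangle_C$ be the value of $\exp(\frac z2\sum C_{ij}\partial_i\partial_j)f$ at $y=0$. Suppose that $W=W(0)+\frac12y\cdot Hy+W_{\geq3}$, where $\det H\neq0$ and $W_{\geq3}$ vanishes to order three. Then
\begin{equation}\label{eq:ell}
\ell(z)f\coloneqq\big\langle e^{-W_{\geq3}/z}f\big\rangle_{H^{-1}}=f(0)+O(z)
\end{equation}
is the normalized stationary phase expansion of $\int e^{-W/z}f\,dy$. It vanishes on the image of each $\partial_jW-z\partial_j$. At a non-degenerate critical point $p$ we denote this functional by $\ell_p(z)$.

We attach a family $\Lambda$ on $B$ to two kinds of models.

\emph{Good Morse models.} Suppose that all critical points are non-degenerate. Let $e_p\in B$ take the value $1$ at $p$ and $0$ at the other points of $Z$. Define
\[
R^{-1}(z)\phi\coloneqq\sum_{p\in Z}\big(\ell_p(z)\phi\big)\,e_p,\qquad\phi\in B.
\]
The model is \emph{good} if $R(z)R^*(-z)=1$ with respect to $\eta$. In that case $\Lambda$ is the family of the CohFT obtained from the Frobenius algebra $\cO/(\partial W)$ by the unit-preserving action of $R$, as defined in~\cite{PPZ15}.

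\emph{Singularities.} Let $W$ have an isolated critical point at $0$. Take a miniversal deformation $F(y,t)$ and a primitive form~\cite{KS,MS}. After a $t$-dependent change of the coordinates $y$, the primitive form is $dy_1\cdots dy_D$ and $\partial F/\partial t^1=1$. Let $B_t$ be spanned by the functions $\partial F/\partial t^\alpha$. For generic $t$ the pair $(F(\cdot,t),B_t)$ is a good Morse model, and its CohFT $\Lambda^t$ is the Saito--Givental CohFT~\cite{Giv,Mil14}. The model of the singularity is $(W,B_0)$, and we put $\Lambda\coloneqq\lim_{t\to0}\Lambda^t$. The existence of the limit in $R^*(M_{g,n})$ is part of the next theorem.

\subsection{The tree formula}

\begin{theorem}\label{thm:tree}
Let $(W,B)$ be a good Morse model or the model of an isolated singularity. For all $g$, $n$ and $\phi_1,\dots,\phi_n\in B$ we have
\begin{equation}\label{eq:tree}
\Lambda_{g,n}(\phi_1,\dots,\phi_n)=\pr\sum_{T\in\SRT_{g,n}}\frac{1}{|\Aut T|}(\gl_T)_*\Phi_T(\phi_1,\dots,\phi_n).
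\end{equation}
Here $\Phi_T$ is the composition, from the leaves to the root, of the maps
\[
(1+\psi_vN)^{-1}\circ\Phi^W_{g(v),n(v)}\ \text{ at each vertex } v,\qquad N\ \text{ on each edge}.
\]
\end{theorem}

In other words, the CohFT is obtained from DR cycles by differentiation and by division with remainder modulo the Jacobian ideal. Here are two cases with $D=1$.

\begin{corollary}\label{cor:Witten}
Let $W=y^r/r$ and $B=\langle1,y,\dots,y^{r-2}\rangle$. Let $Ny^m=(m-r+1)y^{m-r}$ for $m\geq r$, and $Ny^m=0$ for $m<r$. Let $0\leq m_0,\dots,m_n\leq r-2$, and suppose that $\big((r-2)(g-1)+\sum m_i\big)/r$ is an integer $q$. Then, in $H^{2q}(M_{g,n})$, Witten's $r$-spin class with primary fields $m_0,\dots,m_n$ is equal to $(-r)^{-q}$ times the coefficient of $y^{r-2-m_0}$ in the right-hand side of~\eqref{eq:tree} with $\phi_i=y^{m_i}$.
\end{corollary}

\begin{corollary}\label{cor:Omega}
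Let $W=e^{ry}/r-y$ and $B=\langle1,e^y,\dots,e^{(r-1)y}\rangle$. For $m\geq0$ let
\[
Ne^{my}=\sum_{1\leq j\leq m/r}(m-jr)e^{(m-jr)y}.
\]
Let $0\leq a_0,\dots,a_n<r$ have sum divisible by $r$. In the notation of~\cite{BLRS}, the restriction of $r^{1-g}\,\Omega^{[r]}_{g,n+1}(r,0;a_0,\dots,a_n)$ to $M_{g,n}$ is equal to the value at $y=0$ of the right-hand side of~\eqref{eq:tree} with $\phi_i=e^{a_iy}$.
\end{corollary}

The prefactor $r^{1-g}$ and the superscript $[r]$ are those of the vertex decoration in~\cite{BLRS}. Here they are dictated by the stationary phase expansion.

\subsection{Relations at one critical point}
Theorem~\ref{thm:tree} follows from simpler relations. Like the relations in~\cite{BLS-Omega,BLS}, they involve only trees in which every edge meets the root. For $L(z)\in\Hom(V,V')[[z]]$ put
\begin{equation}\label{eq:edge}
E_L(z,w)\coloneqq\frac{L(w)-L(z)}{z-w}=-\sum_{d\geq0}w^d\,[z^{-d-1}L(z)]_+ .
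\end{equation}

\begin{definition}
Let $c$ and $c'$ be families on $V$ and $V'$. We call $L(z)$ a \emph{morphism} from $c$ to $c'$ if, for all $g$, $n$ and $v_1,\dots,v_n\in V$,
\begin{multline}\label{eq:star}
L(-\psi_0)\,c_{g,n}(v_1,\dots,v_n)=\sum_{k\geq0}\frac1{k!}\sum_{\substack{g_0+\dots+g_k=g\\ I_0\sqcup\dots\sqcup I_k=\{1,\dots,n\}}}\\
\gl_*\,c'_{g_0,|I_0|+k}\Big(\big(L(\psi_i)v_i\big)_{i\in I_0},\ \big(E_L(\psi'_j,-\psi''_j)\,c_{g_j,|I_j|}(v_{I_j})\big)_{j=1}^k\Big).
\end{multline}
The root has genus $g_0$ and legs $\{0\}\sqcup I_0$. Its $j$-th child has genus $g_j$ and legs $I_j$. Only stable trees are included.
\end{definition}

For a series $t(z)$ with $t(0)=0$ we denote by $\one^t$ the family on $\CC$ given by
\[
\one^t_{g,n}\coloneqq\sum_{m\geq0}\frac1{m!}(\pi_m)_*\big(t(\psi_{n+1})\cdots t(\psi_{n+m})\big).
\]
We use it when $t=O(z^2)$ or when $t$ is divisible by a formal parameter. For $t=0$ we write $\one$.

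\begin{theorem}\label{thm:local}
Let $W$ have a non-degenerate critical point at $0$, with Hessian matrix $H$. Put $T(z)\coloneqq z(1-\ell(z)1)$. Then $\ell(z)$ is a morphism from $\Phi^W$ to the family $(\det H)^g\,\one^T_{g,n}$.
\end{theorem}

The root of each tree thus carries a polynomial in $\kappa$-classes, and its children carry DR cycles.

\subsection{The hierarchy of a singularity}
Fix a basis $\phi_\alpha$ of $B$. Let $\cA$ be the ring of formal power series in $\eps$ and the jet variables $\partial_x^ku^\alpha$, and put $u=\sum u^\alpha\phi_\alpha$. The Hamiltonian densities of the DR hierarchy of $\Lambda$ are~\cite{Bur,BR16}
\[
g_{\alpha,d}=\eta(\phi_\alpha,g_d),\qquad g_d\coloneqq\sum_{2g-1+n>0}\frac{\eps^{2g}}{n!}\int_{\oM_{g,n+1}}\lambda_g\psi_0^d\,\DR_g(\partial_x)\,\Lambda_{g,n}(u,\dots,u).
\]
In $\DR_g(\partial_x)$ the multiplicity $a_i$ acts as $\partial_x$ on the $i$-th copy of $u$. The flows are
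\[
\frac{\partial u^\alpha}{\partial t^\beta_d}=\sum_\gamma\eta^{\alpha\gamma}\,\partial_x\frac{\delta}{\delta u^\gamma}\int g_{\beta,d}\,dx .
\]
This hierarchy is Miura equivalent to the Dubrovin--Zhang hierarchy~\cite{BLS,BSS}.

\begin{definition}
For a function $U$ of any number of variables define
\[
e_g(U)\coloneqq\int_{\oM_{g,1}}\frac{\lambda_g\,\Phi^U_{g,0}}{z(z+\psi_0)},\qquad \cE(U)\coloneqq e^{-U/z}\Big(1+\sum_{g\geq1}\eps^{2g}e_g(U)\Big).
\]
\end{definition}

We apply this in the $D+1$ variables $x,y_1,\dots,y_D$ to $U=W+f$, where $f\in\cO\,\widehat\otimes\,\cA$ vanishes at $u=0$. The expression $e^{W/z}\cE(W+f)$ is then a formal series with coefficients in $\cO[z^{-1}]$, so we can apply $P(z)$ to it.

\begin{theorem}\label{thm:hierarchy}
Let $(W,B)$ be as in Theorem~\ref{thm:tree}.
\begin{enumerate}
\item There exists $f$ such that $P(z)\big(e^{W/z}\cE(W+f)\big)$ equals $1-u/z$ up to terms $z^{-k}$ with $k\geq2$.
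\item For every such $f$,
\begin{equation}\label{eq:hierarchy}
P(z)\big(e^{W/z}\cE(W+f)\big)=1-\frac uz+\sum_{d\geq0}\frac{(-1)^d\,g_d}{z^{d+2}} .
\end{equation}
\item If $W$ is a simple singularity and the $\phi_\alpha$ are monomials, one can take $f=\sum s^\alpha\phi_\alpha$, where $s$ and $u$ are related by a Miura transformation.
\end{enumerate}
\end{theorem}

In other words, the densities are found by reducing the integral $\int\cE(W+f)\,dy$, through integration by parts, to the basic integrals $\int e^{-W/z}\phi_\alpha\,dy$. The last theorem removes the moduli spaces from the definition of $\cE$. Let $\sum_gb_gx^{2g}=(x/2)/\sin(x/2)$.

\begin{theorem}\label{thm:recursion}
Each $e_g(U)$ is a polynomial in $z^{-1}$, divisible by $z^{-2}$, whose coefficients are polynomials in the derivatives of $U$ of order at least two. These polynomials are uniquely determined by the following property. Let $U$ have a non-degenerate critical point at $0$, with Hessian matrix $H$ and stationary phase functional $\ell(z)$. Write
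\[
\ell(z)\Big(1+\sum_{g\geq1}\eps^{2g}e_g(U)\Big)=1-\sum_{k\geq0}t_kz^{k-1}+\sum_{d\geq0}\frac{(-1)^dq_d}{z^{d+2}} .
\]
Then
\begin{equation}\label{eq:recursion}
q_d=\sum_{2g-1+n>0}\frac{b_g\,(\eps^2\det H)^g}{n!}\sum_{d+k_1+\dots+k_n=2g-2+n}\frac{(2g-2+n)!}{d!\,k_1!\cdots k_n!}\,t_{k_1}\cdots t_{k_n}.
\end{equation}
In particular $e_1(U)=\det(\partial_i\partial_jU)/(24z^2)$, and $\cE$ commutes with linear changes of variables of determinant one.
\end{theorem}

\begin{remark}
In one variable $\cE$ is the generating series of the KdV densities. In two variables it is the Moyal exponential of $-U/z$ up to total derivatives, as follows from~\cite[Theorem~4.1]{BR21}. So for $D=1$ the function $W+f$ plays the role of the symbol of a Lax operator. For $D\geq2$ the series $\cE$ takes the place of the exponential of that operator.
\end{remark}

\section{Background on morphisms}\label{sec:morphisms}

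\subsection{Composition and inversion}
Invertible morphisms repackage the Givental-type action on F-CohFTs from~\cite{ABLR}, see also~\cite{BRR}. We need non-invertible ones as well, so we give the proofs.

\begin{lemma}\label{lem:category}
\leavevmode
\begin{enumerate}
\item If $L\colon c\to c'$ and $K\colon c'\to c''$ are morphisms, so is $K(z)L(z)\colon c\to c''$.
\item Let $c'$ be a family on $V$ and let $L(z)=\mathrm{Id}+O(z)$. There is a unique family $c$ on $V$ such that $L$ is a morphism from $c$ to $c'$. It is the sum over $T\in\SRT_{g,n}$, with weights $1/|\Aut T|$, of the push-forwards of the following composition: $L(\psi_i)$ on each leg $i\geq1$, the map $L(-\psi_v)^{-1}c'_{g(v),n(v)}$ at each vertex, and $E_L(\psi',-\psi'')$ on each edge.
\item In the situation of (2), $L^{-1}$ is a morphism from $c'$ to $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply $K(-\psi_0)$ to~\eqref{eq:star}, and then use the relation for $K$ at the root. We get trees with $c''$ at the root. The legs at the root carry $K(\psi_i)L(\psi_i)v_i$. Write $z=\psi'$ and $w=-\psi''$. A child of the root either carries $c$ and is attached by $K(z)E_L(z,w)$, or carries $c'$ and is attached by $E_K(z,w)$. A child of the second kind has its own legs and children. By~\eqref{eq:star}, the sum over these subtrees is $L(w)c$. It remains to note that
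\[
K(z)E_L(z,w)+E_K(z,w)L(w)=E_{KL}(z,w).
\]

(2) Every child in~\eqref{eq:star} has a smaller value of $2g-1+n$ than the whole tree. So~\eqref{eq:star} defines $c$ recursively, and unfolding the recursion gives the sum over trees.

(3) By (2) there is a family $\tilde c$ such that $L^{-1}\colon\tilde c\to c$ is a morphism. By (1) the identity is a morphism from $\tilde c$ to $c'$, which means that $\tilde c=c'$.
\end{proof}

If $L$ does not depend on $z$, then $E_L=0$, and~\eqref{eq:star} says that $L\circ c_{g,n}=c'_{g,n}\circ L^{\otimes n}$.

\subsection{Shifts}
We call a family $c$ on a commutative algebra \emph{multiplicative} if $c_{0,n}$ is the product and if the pull-back of $c_{g,n}$ by each $\gl_T$ is the composition of the maps $c$ along $T$. By~\eqref{eq:Hain} and the additivity of $\Theta$, the families $\sD$ and $\exp(\tau\sum_j\Theta_j)$ are multiplicative. The \emph{shift} of $c$ by $W$ is
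\[
c^W_{g,n}(v_1,\dots,v_n)\coloneqq\sum_{k\geq0}\frac1{k!}(\pi_k)_*c_{g,n+k}(v_1,\dots,v_n,W,\dots,W).
\]
In this section all expressions are formal series in $W$. The next lemma is the Kontsevich--Manin comparison of descendants and ancestors~\cite{KM}, at the level of classes.

\begin{lemma}\label{lem:KM}
Let $c$ be multiplicative and let $A(w)$ be a power series of linear maps on $V$. Then
\[
\sum_{k\geq0}\frac1{k!}(\pi_k)_*\Big(A(-\psi_0)\,c_{g,n+k}(v,W,\dots,W)\Big)=\big[A(w)e^{-W/w}\big]_+\Big|_{w=-\psi_0}c^W_{g,n}(v),
\]
where $v=(v_1,\dots,v_n)$.
\end{lemma}

\begin{proof}
Let $\bar\psi=\pi_k^*\psi_0$. Then $\psi_0-\bar\psi=\sum_S\delta_S$. Here $S$ runs over the non-empty sets of forgotten points, and $\delta_S$ is the divisor on which the points of $\{0\}\sqcup S$ lie alone on a rational component. Hence
\[
\psi_0^d=\bar\psi^d+\sum_S\sum_{i+j=d-1}\psi_0^i\bar\psi^j\delta_S .
\]
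On $\delta_S$ the class $c$ is $W^{|S|}$ times the class $c$ of the other component. The integral of $\psi_0^i$ over the rational component is $1$ for $i=|S|-1$ and $0$ otherwise. So $\psi_0^d$ is replaced by $\sum_{m\leq d}\psi_0^{d-m}W^m/m!$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $c$ be multiplicative, and let $L$ be a morphism from $c$ to $\one$ with $L(z)1=1$. Suppose that $L^W(z)\coloneqq L(z)\circ e^{-W/z}$ contains no negative powers of $z$. Then $L^W$ is a morphism from $c^W$ to $\one^t$, where $t(z)=z(1-L^W(z)1)$.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:star} to $v_1,\dots,v_n$ and $k$ copies of $W$. Push forward by $\pi_k$, divide by $k!$, and sum over $k$. By Lemma~\ref{lem:KM}, the left-hand side becomes $L^W(-\psi_0)c^W_{g,n}(v)$.

On the right-hand side, $\pi_k$ contracts the children of genus $0$ that carry at most one of the legs $1,\dots,n$. We first integrate over their moduli. By~\eqref{eq:edge}, such a child with inputs $x_1,\dots,x_j$ leaves at the root the insertion
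\[
\big[(-z)^{1-j}L(z)\big]_+(x_1\cdots x_j),
\]
where $z$ is the $\psi$-class of the half-edge at the root. For $j=1$ the same formula describes a leg at the root. The inputs of the root are therefore of three kinds.

(a) Legs and contracted children that carry only copies of $W$. Their sum is
\[
\big[-zL(z)(e^{-W/z}-1)\big]_+=t(z).
\]
The corresponding points of the root are forgotten by $\pi_k$.

(b) Legs and contracted children that carry one $v_i$. Their sum is $L^W(z)v_i$.

(c) Children that stay stable. By Lemma~\ref{lem:KM} they contribute the class $c^W$, attached by the part of $E_L(z,w)e^{-W/w}$ with non-negative powers of $w$. We have
\[
E_L(z,w)e^{-W/w}=E_{L^W}(z,w)+L(z)\,\frac{e^{-W/z}-e^{-W/w}}{z-w},
\]
and the last term contains only negative powers of $w$. So the edge carries $E_{L^W}(z,w)$.

It remains to forget the points of kind (a). Suppose that there are $m$ of them. Since $t(0)=0$, the class at the root is divisible by the product of their $\psi$-classes. If the root becomes unstable, its moduli space has dimension less than $m$, and the class vanishes. Otherwise, the $\psi$-classes at the remaining points differ from their pull-backs by divisors with a rational component that carries one remaining point and $j\geq1$ forgotten points. The moduli space of that component has dimension $j-1$, so the product vanishes on these divisors. By the projection formula the root now carries $\one^t$. This is relation~\eqref{eq:star} for $L^W$.
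\end{proof}

\subsection{Generating series}
For a family $c$ on $V$ and a formal argument $t(z)\in V[[z]]$ put
\[
J_c(t)\coloneqq-\frac{t(z)}z+\sum_{2g-1+n>0}\frac{\eps^{2g}}{n!}\int_{\oM_{g,n+1}}\frac{\lambda_g\,c_{g,n}\big(t(\psi_1),\dots,t(\psi_n)\big)}{z(z+\psi_0)} .
\]
The sum contains only powers $z^{-k}$ with $k\geq2$, so $t$ can be read off from $J_c(t)$.

\begin{lemma}\label{lem:J}
Let $v\in V$ be a formal argument that does not depend on $z$.
\begin{enumerate}
\item If $c$ is multiplicative, then $1+J_c(W+v)=e^{-W/z}\big(1+J_{c^W}(v)\big)$.
\item If $L\colon c\to c'$ is a morphism, then $L(z)J_c(v)=J_{c'}(t)$ for some $t(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The genus $0$ part of each side is $e^{-(W+v)/z}$. In positive genus use Lemma~\ref{lem:KM} with $A(w)=1/(z(z-w))$, for which $[A(w)e^{-W/w}]_+=A(w)e^{-W/z}$.

(2) Write $J_c(v)=-v/z+\sum_{d\geq0}G_dz^{-d-2}$ and $L(z)=\sum_mL_mz^m$. In~\eqref{eq:star} put all $v_i$ equal to $v$, multiply by $\eps^{2g}\lambda_g/(n!\,z(z+\psi_0))$, integrate, and sum over $g$ and $n$. The left-hand side gives $\sum_{d,m\geq0}L_mG_{d+m}z^{-d-2}$. This is the part of $L(z)J_c(v)$ of degree at most $-2$ in $z$.

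On the right-hand side $\lambda_g$ factors over the vertices. We integrate over the children using~\eqref{eq:edge}. The result is $J_{c'}(t)+t(z)/z$ with
\[
t(z)=L(z)v-\sum_{d\geq0}[z^{-d-1}L(z)]_+G_d .
\]
Finally, $-t(z)/z$ is the part of $L(z)J_c(v)$ of degree at least $-1$.
\end{proof}

\section{Stationary phase and the tree formula}\label{sec:phase}

\subsection{The heat operator}
Consider the multiplicative family $c^{(\tau)}\coloneqq\exp(\tau\sum_j\Theta_j)$ on germs of functions at $0\in\CC^D$.

\begin{lemma}\label{lem:heat}
The functional $f\mapsto\langle f\rangle_{\tau\,\mathrm{Id}}$ is a morphism from $c^{(\tau)}$ to $\one$.
\end{lemma}

\begin{proof}
The self-intersection formula for boundary divisors gives the standard expansion (cf.~\cite{JPPZ})
\[
c^{(\tau)}_{g,n}=\sum_{T\in\SRT_{g,n}}\frac1{|\Aut T|}(\gl_T)_*\bigg(\prod_{i=0}^ne^{\tau p_i^2\psi_i/2}\prod_{e}\frac{1-e^{\tau p_e^2(\psi'+\psi'')/2}}{\psi'+\psi''}\bigg).
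\]
Here $p_0=-\sum_{i\geq1}p_i$, the vector $p_e$ is the sum of the $p_i$ separated from the root by the edge $e$, and $p^2=p\cdot p$. Let $L(z)=\exp(\frac{\tau z}2\sum_j\partial_j^2)$, which multiplies $e^{p\cdot y}$ by $e^{\tau zp^2/2}$. The edge factor above is the symbol of $E_L(\psi',-\psi'')L(-\psi'')^{-1}$. The factors on the legs are the symbols of $L(\psi_i)$ for $i\geq1$ and of $L(-\psi_0)^{-1}$. By Lemma~\ref{lem:category}(2), $L$ is a morphism from $c^{(\tau)}$ to the family given by the product of functions in all genera. Now compose with evaluation at $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
We may assume that $W(0)=0$. Let $s$ be a formal parameter. Put
\[
\gamma\coloneqq\det(1+s\tau H)^{-1/2},\qquad C\coloneqq\tau(1+s\tau H)^{-1},\qquad \ell^{s,\tau}(z)f\coloneqq\big\langle e^{-sW_{\geq3}/z}f\big\rangle_C .
\]
Absorbing the quadratic part of $W$ into the Gaussian weight gives
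\[
\big\langle e^{-sW/z}f\big\rangle_{\tau\,\mathrm{Id}}=\gamma\,\ell^{s,\tau}(z)f .
\]
Since $W_{\geq3}$ vanishes to order three, we have $\ell^{s,\tau}(z)f=f(0)+O(z)$, and each coefficient in $z$ is a polynomial in $s$ and the entries of $C$. In particular there are no negative powers of $z$. By Lemma~\ref{lem:heat} and Proposition~\ref{prop:shift}, $\gamma\,\ell^{s,\tau}$ is a morphism from $(c^{(\tau)})^{sW}$ to $\one^t$, where
\[
t(z)=(1-\gamma)z+\gamma\,T^{s,\tau}(z),\qquad T^{s,\tau}(z)\coloneqq z\big(1-\ell^{s,\tau}(z)1\big).
\]

We sum over the insertions $(1-\gamma)\psi$ by the dilaton equation. In the presence of $m$ insertions $\gamma T^{s,\tau}$, this gives the factor $\gamma^{-(2g-1+n+m)}$. Hence $\one^t_{g,n}=\gamma^{1-2g-n}\,\one^{T^{s,\tau}}_{g,n}$. Dividing a morphism by $\gamma$ multiplies its target by $\gamma^{n-1}$. We conclude that
\begin{equation}\label{eq:stau}
\ell^{s,\tau}\ \text{ is a morphism from }\ (c^{(\tau)})^{sW}\ \text{ to }\ \det(1+s\tau H)^g\,\one^{T^{s,\tau}}_{g,n}.
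\end{equation}

Now we use~\eqref{eq:Hain}. It shows that $c^{(\tau)}_{g,n+k}$ is a polynomial in $\tau$ of degree at most $Dg$, whose coefficient of $\tau^{Dg}$ is $\sD_{g,n+k}$. Its push-forward by $\pi_k$ vanishes for $k>Dg$. So $(c^{(\tau)})^{sW}_{g,n}$ is a polynomial in $s$ and $\tau$ of the form
\[
\tau^{Dg}\,\Phi^{sW}_{g,n}+(\text{lower powers of }\tau).
\]
Fix $g$, $n$ and the inputs. Both sides of the relation~\eqref{eq:star} for~\eqref{eq:stau} are Taylor series in $s$ of elements of
\[
R^*(M_{g,n})\otimes\CC\big[s,\tau,\det(1+s\tau H)^{-1}\big].
\]
They are therefore equal as rational functions, and we may put $s=1$.

Divide the relation by $\tau^{Dg}$, assigning the factor $\tau^{-Dg(v)}$ to each vertex $v$, and let $\tau\to\infty$. Then $C\to H^{-1}$, so $\ell^{1,\tau}\to\ell$ and $T^{1,\tau}\to T$ coefficientwise. At the root, $\tau^{-D}\det(1+\tau H)\to\det H$. At the children and on the left-hand side the classes tend to $\Phi^W$. The limit is the required relation. \qed

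\subsection{Proof of Theorem~\ref{thm:tree}}
We first prove a version of the theorem that involves no choice of $N$.

\begin{proposition}\label{prop:P}
For the models in Theorem~\ref{thm:tree}, the family $\Lambda$ is well defined, and $P(z)$ is a morphism from $\Phi^W$ to $\Lambda$.
\end{proposition}

\begin{proof}
Consider a good Morse model. Let $K$ be the family on $B=\bigoplus_p\CC e_p$ that is the direct sum of the targets in Theorem~\ref{thm:local} over all critical points. By that theorem, $L(z)f\coloneqq\sum_p(\ell_p(z)f)\,e_p$ is a morphism from $\Phi^W$ to $K$. Each $\ell_p$ factors through the Brieskorn lattice, so $L=R^{-1}P$.

Only trees contribute to Givental's graph sum on compact type. Since $\eta(e_p,e_p)$ is the inverse of the Hessian determinant at $p$, the vertices carry the family $K$. After we raise the indices and use $R(z)R^*(-z)=1$, the legs $i\geq1$ carry $R^{-1}(\psi_i)$, the leg $0$ carries $R(-\psi_0)$, and the edges carry
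\[
\frac{1-R^{-1}(\psi')R(-\psi'')}{\psi'+\psi''}=E_{R^{-1}}(\psi',-\psi'')\,R(-\psi'').
\]
By Lemma~\ref{lem:category}(2), $R^{-1}$ is a morphism from $\Lambda$ to $K$. By parts (3) and (1) of that lemma, $P=RL$ is a morphism from $\Phi^W$ to $\Lambda$.

Now consider a singularity, and put $\phi_\alpha=\partial F/\partial t^\alpha$. Every holomorphic germ $f(y,t)$ can be written as
\[
f=\sum_\alpha c_\alpha(t)\,\phi_\alpha+\sum_j\xi_j(y,t)\,\partial_jF
\]
with holomorphic $c_\alpha$ and $\xi_j$. The map $P_t$ of the model at $t$ satisfies
\[
P_t(z)f=\sum_\alpha c_\alpha\phi_\alpha+zP_t(z)\sum_j\partial_j\xi_j .
\]
By iteration, every coefficient of $P_t(z)f$ in the basis $z^k\phi_\alpha$ is holomorphic at $t=0$.

For generic $t$, relation~\eqref{eq:star} holds for $P_t$. Take the $\phi_\alpha$ as inputs. The term without children is then $\Lambda^t_{g,n}(\phi_{\alpha_1},\dots,\phi_{\alpha_n})$, and in all other terms the root has a smaller value of $2g-1+n$. By induction, $\Lambda^t_{g,n}$ extends holomorphically to $t=0$. Relation~\eqref{eq:star} at $t=0$, for arbitrary inputs, follows by continuity.
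\end{proof}

To finish the proof of the theorem, apply Lemma~\ref{lem:category}(2) to $L(z)=1-zN$ and $c'=\Phi^W$. We get a family $c$ on $\cO$. Here $E_L=N$, and $L(z)\phi=\phi$ for $\phi\in B$. So $c_{g,n}(\phi_1,\dots,\phi_n)$ is the sum over trees in~\eqref{eq:tree}. The composition $P(z)L(z)=\pr$ is a morphism from $c$ to $\Lambda$ that does not depend on $z$. Hence $\pr\circ c_{g,n}=\Lambda_{g,n}\circ\pr^{\otimes n}$. \qed

\subsection{Proofs of Corollaries~\ref{cor:Witten} and~\ref{cor:Omega}}
In both cases the stated operator $N$ comes from division with remainder by $W'$.

Multiply the degree $q$ part of Witten's class by $(-r)^q$. The result is still a homogeneous CohFT. The genus $0$ part of Witten's class is determined by its three-point values, equal to $1$, and by the integral $1/r$ for the primary fields $(1,1,r-2,r-2)$, see~\cite{PPZ15}. After rescaling, this integral is $-1$. For $W=y^r/r$, formula~\eqref{eq:tree} gives the same three-point values and $\Lambda_{0,3}(y,y,y^{r-2})=-\psi_0$. So the two Frobenius manifolds agree. By Teleman's theorem~\cite{Tel}, the shift of the rescaled Witten class to a semisimple point $t$ equals $\Lambda^t$ in cohomology. Letting $t\to0$ proves Corollary~\ref{cor:Witten}.

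For $W=e^{ry}/r-y$ take $Z=\{2\pi\sqrt{-1}\,j/r:0\leq j<r\}$. The Hessian equals $r$ at each point. So the topological field theory takes the value $r^g$ on $e^{a_0y},\dots,e^{a_ny}$ if $r$ divides $\sum a_i$, and the value $0$ otherwise. The integral of $e^{-W/z}e^{ay}\,dy$ over the real line is a constant multiple of $x^{-x-a/r}\,\Gamma(x+a/r)$ with $x=1/(rz)$. Stirling's formula gives
\[
R^{-1}(z)e^{ay}=\exp\Big(\sum_{m\geq1}(-1)^{m-1}\frac{B_{m+1}(a/r)}{m(m+1)}(rz)^m\Big)e^{ay}.
\]
The identity $B_m(1-x)=(-1)^mB_m(x)$ shows that the model is good. Givental's sum over trees is now, term by term, $r^{1-g}$ times the formula for $\Omega^{[r]}_{g,n+1}(r,0;a_0,\dots,a_n)$ from~\cite{JPPZ}, as stated in~\cite[Corollary~3.2]{BLRS}. This identification of the $R$-matrix goes back to~\cite{LPSZ}. The output of $\Lambda_{g,n}$ is a multiple of the basis vector dual to $e^{a_0y}$, and evaluation at $y=0$ extracts the coefficient. \qed

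\section{Dispersive oscillatory integrals}\label{sec:hier}

\subsection{Proof of Theorem~\ref{thm:hierarchy}}
Let $\widehat\sD=\DR_g(\partial_x)\,\sD$ be the family $\sD$ in the variables $x,y_1,\dots,y_D$. Since $W$ does not depend on $x$, the factor $\DR_g(\partial_x)$ is a pull-back under the maps that forget the points carrying $W$. So the shift of $\widehat\sD$ by $W$ is $\widehat\Phi\coloneqq\DR_g(\partial_x)\,\Phi^W$. We apply Lemma~\ref{lem:J}(1) twice, with shifts by $W+f$ and by $W$:
\[
\cE(W+f)=1+J_{\widehat\sD}(W+f)=e^{-W/z}\big(1+J_{\widehat\Phi}(f)\big).
\]

Put $\widehat\Lambda\coloneqq\DR_g(\partial_x)\,\Lambda$. The DR cycle factors over the vertices of a tree, and $P(z)$ commutes with $\partial_x$. Multiplying the relations of Proposition~\ref{prop:P} by $\DR_g(\partial_x)$, we see that $P(z)$ is a morphism from $\widehat\Phi$ to $\widehat\Lambda$. Since $P(z)1=1$, Lemma~\ref{lem:J}(2) gives
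\[
P(z)\big(e^{W/z}\cE(W+f)\big)=1+J_{\widehat\Lambda}(t)
\]
for some $t(z)$. The condition in (1) says that $t(z)=u$. By the definition of $g_d$, the series $1+J_{\widehat\Lambda}(u)$ is the right-hand side of~\eqref{eq:hierarchy}. This proves (2).

For (1), write $e^{W/z}\cE(W+f)=1-f/z+\sum_{d\geq0}G_d(f)z^{-d-2}$. From~\eqref{eq:NP} we get $[z^{-d-1}P(z)]_+=P(z)N^{d+1}$, and so
\[
t(z)=P(z)\Big(f-\sum_{d\geq0}N^{d+1}G_d(f)\Big).
\]
It suffices to solve $f=u+\sum_dN^{d+1}G_d(f)$. Every term of $G_d(f)$ contains $f$, because $\DR_g(0,\dots,0)=0$ on compact type for $g\geq1$. Every term also contains a second factor $f$ or a factor $\eps^2$. Only finitely many $d$ occur in each order in $f$ and $\eps$. So iteration converges to a solution.

For (3), let $W$ be weighted homogeneous of weight $1$, with $y_j$ of weight $w_j$. For a simple singularity, $\hat c\coloneqq\sum_j(1-2w_j)<1$, and all $\phi_\alpha$ have weight less than $1$. Take $f=\sum s^\alpha\phi_\alpha$ with independent fields $s^\alpha$. Give $z$ the weight $1$, give $\partial_x^ks^\alpha$ the weight $1-\operatorname{wt}\phi_\alpha>0$, and give $\eps^2$ the weight $1-\hat c>0$.

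By a dimension count, the coefficient of $z^{-d-2}$ in $e_g(U)$ has degree $d+2+(D-1)g$ in $U$. It contains $2g$ derivatives in each variable. So $e_g(W+f)$ has weight $g(\hat c-1)$, and $P(z)\big(e^{W/z}\cE(W+f)\big)$ has weight $0$. Its only term with a non-negative power of $z$ is therefore the constant $1$. The coefficient of $-1/z$ is $u=f+\cdots$, where the omitted terms are nonlinear in $s$ or divisible by $\eps^2$. This is a Miura transformation, and inverting it gives the required $f$. \qed

\subsection{Proof of Theorem~\ref{thm:recursion}}
Consider one of the forgotten points in $\Phi^U_{g,0}$, with multiplicity $a$ in one of the divisors $\Theta_j$. The definition of $\Theta$ shows that $\Theta_j$ has degree $ga^2$ on the fibers of the map that forgets this point. So the part of $\Theta_j$ linear in $a$ pushes forward to zero, while the part constant in $a$ is a pull-back. By the projection formula, the terms in which this copy of $U$ is differentiated at most once push forward to zero. This proves the first statement.

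Theorem~\ref{thm:local} and Lemma~\ref{lem:J}(2) with $v=0$ give
\[
\ell(z)\sum_{g\geq1}\eps^{2g}e_g(U)=J_K(t'),\qquad K_{g,n}=(\det H)^g\,\one^T_{g,n},
\]
for some $t'(z)$ divisible by $\eps^2$. Let $K'_{g,n}=(\det H)^g\,\one_{g,n}$. As at the end of the proof of Proposition~\ref{prop:shift}, the insertions $T(\psi)$ allow us to ignore the difference between $\psi$-classes and their pull-backs, and the unstable terms vanish. Hence $J_K(t')-T(z)/z=J_{K'}(T+t')$. Since $\ell(z)1=1-T(z)/z$, we obtain
\[
\ell(z)\Big(1+\sum_{g\geq1}\eps^{2g}e_g(U)\Big)=1+J_{K'}(t),\qquad t=T+t'.
\]
Now~\eqref{eq:recursion} follows from the $\lambda_g$-formula of Faber and Pandharipande~\cite{FP}, which states that
\[
\int_{\oM_{g,n+1}}\lambda_g\psi_0^d\psi_1^{k_1}\cdots\psi_n^{k_n}=b_g\,\frac{(2g-2+n)!}{d!\,k_1!\cdots k_n!}\qquad\text{if}\quad d+\sum k_i=2g-2+n.
\]

For uniqueness, note that $t_0$ and $t_1$ are divisible by $\eps^2$, and that $\sum(k_i-1)=2g-2-d$ in~\eqref{eq:recursion}. So the sum is finite in each order in $\eps$, and each term with $g=0$ contains at least two factors $t_0$. Hence the coefficient of $\eps^{2G}$ on the right involves only the $e_g$ with $g<G$. Write $e_G=\sum_de_{G,d}z^{-d-2}$. The coefficient of $\eps^{2G}$ in $(-1)^dq_d$ is the value of $e_{G,d}$ at $0$, plus terms that involve $e_{G,d'}$ with $d'>d$. Descending induction on $d$ determines $e_{G,d}$ on all jets with non-degenerate Hessian, and hence as a polynomial.

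In order $\eps^2$ only the term $(g,n,d)=(1,0,0)$ contributes, which gives $e_1$. Both $\ell(z)$ and $\det H$ are invariant under linear changes of variables of determinant one, so the last statement follows from uniqueness. \qed

\subsection{An example}
We compare Theorem~\ref{thm:hierarchy} with a known case. Let $W=y^3/3$ and $f=s_1+s_2y$, and denote $x$-derivatives by primes. The map $P(z)$ sends $y^2,y^3,y^4$ to $0,z,2zy$, and the Miura transformation is the identity by weights. We have
\[
e^{W/z}\cE(W+f)=e^{-f/z}\Big(1+\frac{\eps^2}{24z^2}\big(2y(s_1''+s_2''y)-(s_2')^2\big)+O(\eps^4)\Big).
\]
After applying $P(z)$, the coefficient of $-yz^{-3}$ is
\[
\eta(1,g_1)=\frac{s_1^2s_2}2-\frac{s_2^4}{12}+\frac{\eps^2}{24}\big(2s_1s_1''-2s_2^2s_2''-s_2(s_2')^2\big)+O(\eps^4).
\]
To pass to Witten's normalization we multiply the terms that come from classes of degree one by $-1/3$. These are the terms without $s_1$. Modulo total derivatives the result is
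\[
\frac{s_1^2s_2}2+\frac{s_2^4}{36}+\eps^2\Big(\frac{s_1s_1''}{12}+\frac{s_2^2s_2''}{48}\Big)+O(\eps^4),
\]
in agreement with the $3$-spin Hamiltonian in~\cite{BR16,BG}.

\end{document}
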